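\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\qlbar}{\overline{\mathbb{Q}}_l}
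\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\treg}{\mathfrak{t}^{\mathrm{reg}}}
\newcommand{\creg}{\mathfrak{c}^{\mathrm{reg}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qt}{\widetilde{\mathcal{Q}}}
\newcommand{\qobar}{\mathcal{Q}_{\overline{\boldsymbol{\mathcal{O}}}}}
\newcommand{\Nbar}{\overline{\mathcal{N}}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}}
\newcommand{\Lt}{\widetilde{\mathcal{L}}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\Rcyc}{\mathcal{R}^{\mathrm{cyc}}}
\newcommand{\git}{/\!/}

\title{Companion matrices, Weyl group actions,\\ and modified Kostka polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ballandras expressed certain structure coefficients for products of modified Kostka polynomials as traces of an $n$-cycle on the intersection cohomology of comet-shaped quiver varieties. We give a short proof of his theorem, valid in every characteristic, by counting nilpotent matrices whose sum is a companion matrix.
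\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Part_n$ be the set of partitions of $n$. The modified Kostka polynomials $\Kt_{\lambda,\rho}(q,t)$ of Garsia--Haiman \cite{GH} are the entries of an invertible matrix indexed by $\Part_n$. So for $k\ge 1$ and $\bmu=(\mu^1,\dots,\mu^k)\in\Part_n^k$ there are unique rational functions $c_\bmu^\lambda(q,t)$ such that
\begin{equation}\label{eq_c}
\Kt_{\mu^1,\rho}\cdots\Kt_{\mu^k,\rho}=\sum_{\lambda\in\Part_n}c_\bmu^\lambda\,\Kt_{\lambda,\rho}\qquad\text{for all }\rho\in\Part_n.
\end{equation}
These structure coefficients are due to Rodriguez-Villegas (see \cite{Bal}). They are also the matrix coefficients of the super nabla operator of Bergeron--Haglund--Iraci--Romero \cite{BHIR} and of its iterates. Ballandras \cite{Bal} found a geometric meaning for $c_\bmu^{1^n}(0,t)$, and this article gives a simpler proof of his result.

To state it, let $\KK$ be $\C$ or $\Fpbar$. Cohomology has coefficients in $\kappa=\qlbar$ with $l$ invertible in $\KK$; over $\C$ one may also take $\kappa=\C$. A tuple $\boldsymbol{\mathcal{O}}=(\mathcal{O}_1,\dots,\mathcal{O}_{k+2})$ of adjoint orbits in $\mathfrak{gl}_n$ defines the affine variety
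\[
\qobar:=\Big\{(X_1,\dots,X_{k+2})\in\overline{\mathcal{O}}_1\times\dots\times\overline{\mathcal{O}}_{k+2}\ \Big|\ \sum_j X_j=0\Big\}\git\GL_n .
\]
When $\boldsymbol{\mathcal{O}}$ is generic (Definition \ref{def_generic}), this variety is empty or has dimension $d_{\boldsymbol{\mathcal{O}}}:=2-2n^2+\sum_j\dim\mathcal{O}_j$. These are the comet-shaped quiver varieties of genus zero. Their description by quivers is due to Crawley-Boevey \cite{CB}. Their Betti numbers were found by Hausel, Letellier and Rodriguez-Villegas \cite{HLRV1} for semisimple orbits, and by Letellier \cite{Let}, for intersection cohomology, in general. Following Nakajima \cite{Nak}, one obtains a Weyl group action on cohomology by letting the eigenvalues move. This is the monodromic action (Definition \ref{def_action}).

\begin{theorem}\label{th_main}
Let $\bmu\in\Part_n^k$ and let $\boldsymbol{\mathcal{O}}$ be a generic tuple in which
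\begin{itemize}
\item for $j\le k$, the orbit $\mathcal{O}_j$ has a single eigenvalue, and its Jordan type is the transpose of $\mu^j$,
\item $\mathcal{O}_{k+1}$ has $n$ distinct eigenvalues,
\item $\mathcal{O}_{k+2}$ is semisimple with eigenvalue multiplicities $(n-1,1)$.
\end{itemize}
The Weyl group $\Sym_n$ attached to $\mathcal{O}_{k+1}$ acts by monodromy on $IH_c^\bullet(\qobar,\kappa)$, and every $n$-cycle $w$ satisfies
\[
c_\bmu^{1^n}(0,t)=t^{-d_{\boldsymbol{\mathcal{O}}}/2}\sum_r\tr\big(w,IH_c^{2r}(\qobar,\kappa)\big)\,t^r .
\]
\end{theorem}

For $k=2$ this is \cite[Theorem 1.1]{Bal}, where the characteristic is zero or large; the extension to any $k$ is also indicated there. The proof in \cite{Bal}, the only earlier one we know, goes through the generating series of \cite{HLRV1}. Letellier's point counts \cite{Let}, which rest on character sheaves and Deligne--Lusztig induction, write the trace as a coefficient of the plethystic logarithm of this series. A computation of Rodriguez-Villegas and the Garsia--Haiman expansion of $e_n$ in Macdonald polynomials then identify that coefficient. The construction of the action uses hyperk\"ahler geometry and the smallness of a family of resolutions.

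None of these results is used here. Our proof rests on two observations.
\begin{enumerate}
\item The trace of an $n$-cycle counts points over $\Fq$ when $\mathcal{O}_{k+1}$ has an irreducible characteristic polynomial. The last two matrices and the group can then be eliminated: a point is just a tuple of nilpotent matrices whose sum is a companion matrix.
\item By orthogonality of additive characters, the number of such tuples, taken with flags, is one linear form evaluated on a product of $k$ factors. Up to a power of $q$, this form does not depend on $k$. So it can be read off from the case $k=1$, where there is only one nilpotent companion matrix.
\end{enumerate}
These two steps occupy Section \ref{sect_companion}. The earlier sections construct the action and pass from point counts to traces. Besides the general formalism of sheaves and of invariant theory, we quote three classical results: the count of flags stable under a nilpotent matrix, the Bia{\l}ynicki-Birula decomposition, and the Borho--MacPherson decomposition (Theorems \ref{th_flags}, \ref{th_BB} and \ref{th_BM}).

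Several of the techniques are borrowed. Computing Weyl group traces by counting points for a non-split orbit is the method of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV2}, also followed in \cite{Bal}. Counting points of quiver varieties with additive characters comes from Hausel \cite{Hau}. Lemma \ref{lemma_constant} is a version for sheaves of Nakajima's argument in the appendix to \cite{CBVdB}; see also \cite[Section 1.3]{HRV}. The first step above uses pole placement from control theory \cite{Won}. The second uses Kostant's slice \cite{Kos}, and its linear form is the pairing with a Gelfand--Graev function in the sense of Kawanaka \cite{Kaw}. The results of \cite{Bal} on character varieties are not considered here.

\section{Symmetric functions}

\subsection{Generalities}

\begin{notations}
We follow Macdonald \cite{Mac}. The transpose of $\mu$ is $\mu'$. The Kostka numbers are defined by $h_\mu=\sum_\lambda K_{\lambda,\mu}s_\lambda$. They form a unitriangular matrix, and $K_{1^n,\mu}=0$ unless $\mu=1^n$. For $k$-tuples we put $K_{\brho,\bmu}:=\prod_jK_{\rho^j,\mu^j}$. We also put
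\[
\delta_\mu:=\sum_{i<j}\mu_i\mu_j,\qquad d_\bmu:=2\sum_{j=1}^k\delta_{\mu^j}-n(n-1).
\]
The integer $d_\bmu$ is even. We assume $n\ge2$, since for $n=1$ both sides of the formula in Theorem \ref{th_main} equal $1$.
\end{notations}

The modified Macdonald polynomials are $\tilde H_\rho[X;q,t]=\sum_\lambda\Kt_{\lambda,\rho}(q,t)s_\lambda$. The matrix $\Kt(0,t)$ is triangular, with powers of $t$ on its diagonal \cite[III.6, VI.8]{Mac}. Hence \eqref{eq_c} can be specialized at $q=0$, and $c_\bmu^\lambda(0,t)\in\ZZ[t^{\pm1}]$. From now on the first parameter is zero, and the letter $q$ denotes a prime power.

\subsection{Counting flags}

Let $\mathcal{A}$ be the algebra of functions $\Part_n\to\ZZ[t^{\pm1}]$ with the pointwise product. It has two bases over $\ZZ[t^{\pm1}]$,
\[
\Kt_\lambda:\rho\mapsto\Kt_{\lambda,\rho}(0,t)\qquad\text{and}\qquad F_\mu:=\sum_\lambda K_{\lambda,\mu}\Kt_\lambda .
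\]
Define $b_\bmu^\lambda\in\ZZ[t^{\pm1}]$ by
\begin{equation}\label{eq_b}
F_{\mu^1}\cdots F_{\mu^k}=\sum_\lambda b_\bmu^\lambda\,F_\lambda .
\end{equation}
Comparing the coefficients of $\Kt_{1^n}$ on both sides gives
\begin{equation}\label{eq_bc}
b_\bmu^{1^n}(t)=\sum_{\brho\in\Part_n^k}K_{\brho,\bmu}\,c_\brho^{1^n}(0,t).
\end{equation}

A flag of type $\mu$ in an $n$-dimensional space is a chain of subspaces $E=(0=E_0\subset E_1\subset\cdots)$ with $\dim E_i/E_{i-1}=\mu_i$. The following property of Hall--Littlewood polynomials is classical \cite{Mac}.

\begin{theorem}\label{th_flags}
A nilpotent matrix of Jordan type $\rho$ over $\Fq$ stabilizes exactly $\langle h_\mu,\tilde H_\rho[X;0,q]\rangle=F_\mu(\rho)|_{t=q}$ flags of type $\mu$ in $\Fq^n$.
\end{theorem}
\begin{proof}
See \cite[Theorem 2.12]{Mel}, where $\tilde H_\rho[X;0,q]$ appears in the equivalent form $\tilde H_{\rho'}[X;q,0]$.
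\end{proof}

\section{Geometric background}

\subsection{Notations for sheaves}

The intersection complex $\IC_Z$ of an equidimensional variety $Z$ is normalized to be $\kappa$, in degree zero, on the smooth locus. Thus $IH_c^i(Z)=H_c^i(Z,\IC_Z)$, and smooth pull-backs of intersection complexes are intersection complexes. We freely use proper base change, the Grothendieck trace formula, and Deligne's theorem \cite{Del} that $H^i$ of a smooth projective variety over a finite field is pure of weight $i$.

\subsection{Families with a contracting action}

A smooth quasi-projective variety $\mathcal{X}$ with a $\Gm$-action is called \emph{semiprojective} if its fixed locus is projective and $\lim_{s\to0}s\cdot x$ exists for every $x\in\mathcal{X}$. For a connected component $Z$ of the fixed locus, let $Z^+$ be the set of points whose limit lies in $Z$.

\begin{theorem}[Bia{\l}ynicki-Birula]\label{th_BB}
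A semiprojective variety $\mathcal{X}$ has a filtration by closed subvarieties whose successive differences are the $Z^+$. Each $Z$ is smooth. Zariski locally on $Z$, the limit map $Z^+\to Z$ is equivariantly isomorphic to the projection $Z\times T^+\to Z$, where $T^+$ is the part of positive weight in $T_z\mathcal{X}$ for $z\in Z$.
\end{theorem}
\begin{proof}
See \cite[Theorem 4.1]{BB}. The filtration comes from an equivariant embedding in a projective space, as in \cite[Section 1.2]{HRV}.
\end{proof}

\begin{lemma}\label{lemma_constant}
Let $\mathcal{X}$ be semiprojective and let $f:\mathcal{X}\to\Aff^n$ be a smooth morphism with $f(s\cdot x)=sf(x)$. Then the sheaves $R^if_!\kappa$ are constant. If $\KK=\Fpbar$, then $H_c^i$ of each fiber is pure of weight $i$.
\end{lemma}
\begin{proof}
In a chart of Theorem \ref{th_BB}, the map $f(z,\cdot):T^+\to\Aff^n$ is polynomial of weight one. All weights of $T^+$ are positive, so this map is linear, and it is the restriction of $df_z$. It is onto, because $df_z$ is onto and kills the weight spaces of weight different from one. Hence $Z^+\to Z\times\Aff^n$ is a locally trivial fibration in affine spaces, say of dimension $m$. So $R^i(f|_{Z^+})_!\kappa$ is the constant sheaf with stalk $H^{i-2m}(Z)(-m)$, which is pure of weight $i$ when $\KK=\Fpbar$.

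Both claims now follow from the long exact sequences of the filtration. Indeed, constant sheaves on $\Aff^n$ are closed under kernels and cokernels, and also under extensions since $H^1(\Aff^n,\kappa)=0$. Purity of weight $i$ passes to subquotients and extensions.
\end{proof}

\section{Main objects and notations}

\begin{notations}
Let $V=\KK^n$, $G=\GL_n$ and $\g=\mathfrak{gl}_n$. Let $B$ and $U$ be the groups of upper triangular and upper unitriangular matrices, with Lie algebras $\mathfrak{b}$ and $\mathfrak{u}$. Orthogonality in $\g$ refers to the non-degenerate form $\tr(XY)$.

Let $\mathfrak{t}=\Aff^n$ and let $\mathfrak{c}$ be the space of monic polynomials of degree $n$. Over the set $\creg$ of polynomials with distinct roots, the map $\alpha\mapsto\prod_i(z-\alpha_i)$ restricts to a connected Galois cover $\varpi:\treg\to\creg$ with group $\Sym_n$.
\end{notations}

\subsection{Nilpotent orbits and their resolutions}

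Let $\mathcal{N}_\mu$ be the nilpotent orbit of Jordan type $\mu'$; its dimension is $2\delta_\mu$. For a flag $E$ of type $\mu$ put
\[
\mathfrak{u}_E:=\{X\in\g\mid XE_i\subset E_{i-1}\text{ for all }i\}.
\]
This space has dimension $\delta_\mu$, and its orthogonal consists of the matrices that stabilize $E$. The pairs $(X,E)$ with $X\in\mathfrak{u}_E$ form a smooth variety $\Nt_\mu$, and the projection $\pi_\mu:\Nt_\mu\to\g$ is a resolution of $\Nbar_\mu$.

\begin{theorem}[Borho--MacPherson \cite{BM}]\label{th_BM}
There is an isomorphism of $G$-equivariant perverse sheaves
\[
R\pi_{\mu*}\kappa[2\delta_\mu]\cong\bigoplus_{\rho\in\Part_n}\IC_{\Nbar_\rho}[2\delta_\rho]^{\oplus K_{\rho,\mu}}.
\]
\end{theorem}
This is the decomposition theorem for the semismall map $\pi_\mu$, combined with Spaltenstein's count of the components of its fibers \cite{Spa}. It holds in every characteristic.

\subsection{Generic tuples of orbits}\label{subsect_generic}

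\begin{definition}\label{def_generic}
A tuple of adjoint orbits is generic if the sum of their traces is zero and, for $0<r<n$, no choice of $r$ eigenvalues from each orbit (respecting multiplicities) has total sum zero.
\end{definition}

Translating the orbits by scalars of sum zero changes neither genericity nor $\qobar$. So in Theorem \ref{th_main} we may assume that $\mathcal{O}_j=\mathcal{N}_{\mu^j}$ for $j\le k$, and that $\mathcal{O}_{k+2}$ consists of the rank one matrices of some trace $\beta\ne0$. Let $a_{\boldsymbol{\mathcal{O}}}\in\creg$ be the characteristic polynomial of $-\mathcal{O}_{k+1}$. By genericity, its roots add up to $\beta$, and no non-empty proper subset of them adds up to zero.

The last two orbits have dimensions $n^2-n$ and $2n-2$, so that $d_{\boldsymbol{\mathcal{O}}}=d_\bmu$.

\section{Construction in terms of cyclic vectors}

\subsection{The space of cyclic tuples}

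As usual for framed quiver varieties, we write a rank one matrix as the product $v\xi$ of a vector and a covector. To a point $(X_1,\dots,X_k,v,\xi)$ of $\mathcal{R}:=\g^k\times V\times V^*$ we attach the matrix
\[
M:=X_1+\dots+X_k+v\xi .
\]
The point is \emph{cyclic} if no proper subspace of $V$ contains $v$ and is stable under all the $X_j$. The cyclic points form the semistable locus $\Rcyc$ for the determinant character. Hence $\mathcal{H}:=\Rcyc/G$ is projective over the affine quotient $\mathcal{R}\git G$ (King \cite{King}).

On the open set where $n$ given words in the $X_j$ send $v$ to a basis, each orbit has exactly one point for which this basis is the standard one. These charts show that $\Rcyc\to\mathcal{H}$ is a Zariski locally trivial $G$-torsor, and they define $\mathcal{H}$ over $\ZZ$.

\begin{lemma}\label{lemma_smooth}
The morphism $\phi=(X_1,\dots,X_k,M):\mathcal{H}\to[\g/G]^{k+1}$ is smooth.
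\end{lemma}
\begin{proof}
The claim means that the map
\[
G^{k+1}\times\Rcyc\to\g^{k+1},\qquad (g_j,X_j,v,\xi)\mapsto(g_1X_1g_1^{-1},\dots,g_kX_kg_k^{-1},\,g_{k+1}Mg_{k+1}^{-1})
\]
is a submersion. It suffices to check this where all $g_j=1$. Let $(Y_1,\dots,Y_k,Y)$ be orthogonal to the image of the differential. Varying $X_j$ gives $Y_j=-Y$. Varying $g_j$ then gives $[Y,X_j]=0$, and varying $\xi$ gives $Yv=0$. So $\ker Y$ contains $v$ and is stable under the $X_j$, whence $Y=0$.
\end{proof}

\subsection{Family of comet-shaped quiver varieties}

\begin{definition}
Let $\Q_\bmu\subset\mathcal{H}$ be the closed subvariety where $X_j\in\Nbar_{\mu^j}$ for all $j$. Let $\Qt_\bmu$ be the variety of points of $\mathcal{H}$ equipped with flags $E^j$ of type $\mu^j$ such that $X_j\in\mathfrak{u}_{E^j}$. The characteristic polynomial of $M$ defines maps $\chi:\mathcal{H}\to\mathfrak{c}$ and $\widetilde\chi:\Qt_\bmu\to\mathfrak{c}$. The fibers over $a\in\creg$ are written $\mathcal{H}_a$, $\Q_{\bmu,a}$ and $\Qt_{\bmu,a}$.
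\end{definition}

\begin{proposition}\label{prop_identification}
With the notations of \ref{subsect_generic} and $a=a_{\boldsymbol{\mathcal{O}}}$, we have $\qobar\cong\Q_{\bmu,a}$.
\end{proposition}
\begin{proof}
Let $\mathcal{Z}\subset\mathcal{R}$ be the closed subvariety where $X_j\in\Nbar_{\mu^j}$ and $M$ has characteristic polynomial $a$. On $\mathcal{Z}$ we have $\xi(v)=\tr M=\beta\neq0$. So the map $(X_j,v,\xi)\mapsto(X_1,\dots,X_k,-M,v\xi)$ makes $\mathcal{Z}$ a torsor, under the center of $G$, over the variety of tuples that defines $\qobar$. Hence $\qobar=\mathcal{Z}\git G$.

It remains to see that every point of $\mathcal{Z}$ is cyclic. Let $V'$ be the subspace generated by $v\ne0$ under the $X_j$. It is stable under $M$. On $V/V'$ the $X_j$ are nilpotent and $v\xi$ is zero, so $M$ has trace zero there. Genericity forces $V'=V$.
\end{proof}

Let $\mathcal{I}_\bmu$ be the pull-back of $\IC_{\Nbar_{\mu^1}}\boxtimes\dots\boxtimes\IC_{\Nbar_{\mu^k}}$ from $[\g/G]^k$ to $\mathcal{H}$. For $a\in\creg$, the matrices with characteristic polynomial $a$ form one smooth orbit. By Lemma \ref{lemma_smooth} the map $\mathcal{H}_a\to[\g/G]^k$ is therefore smooth, and $\mathcal{I}_\bmu$ restricts on $\mathcal{H}_a$ to the intersection complex of $\Q_{\bmu,a}$. So the sheaves
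\[
\mathcal{L}_\bmu^i:=(R^i\chi_!\mathcal{I}_\bmu)|_{\creg},\qquad\Lt_\bmu^i:=(R^i\widetilde\chi_!\kappa)|_{\creg}
\]
have stalks $IH_c^i(\Q_{\bmu,a})$ and $H_c^i(\Qt_{\bmu,a})$. The map $\Qt_\bmu\to\mathcal{H}$ is a base change of $\prod_j\pi_{\mu^j}$, so Theorem \ref{th_BM} gives
\begin{equation}\label{eq_decomposition}
\Lt_\bmu^{\,i+d_\bmu}\cong\bigoplus_{\brho\in\Part_n^k}\big(\mathcal{L}_\brho^{\,i+d_\brho}\big)^{\oplus K_{\brho,\bmu}}.
\end{equation}

\section{Monodromic Weyl group action}

\subsection{Construction of the action}

\begin{proposition}\label{prop_constant}
The sheaves $\varpi^*\Lt_\bmu^i$ and $\varpi^*\mathcal{L}_\bmu^i$ on $\treg$ are constant. If $\KK=\Fpbar$, then $H_c^i(\Qt_{\bmu,a})$ is pure of weight $i$ for all $a\in\creg$.
\end{proposition}
\begin{proof}
Let $\mathcal{X}$ be the variety of points of $\Qt_\bmu$ equipped with a complete flag stable under $M$. Let $f:\mathcal{X}\to\mathfrak{t}$ record the eigenvalues of $M$ on the successive quotients of this flag. Over $\treg$ the flag amounts to an ordering of the eigenvalues, so $R^if_!\kappa$ restricts there to $\varpi^*\Lt_\bmu^i$.

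The map $f$ is smooth, because it factors as
\[
\mathcal{X}\longrightarrow\prod_{j=1}^k[\Nt_{\mu^j}/G]\times[\mathfrak{b}/B]\longrightarrow\mathfrak{t},
\]
where the first arrow is a base change of $\phi$ and the second is induced by the linear projection $\mathfrak{b}\to\mathfrak{t}$.

Let $s\in\Gm$ multiply $\xi$ and all the $X_j$ by $s$, and fix $v$ and the flags. Then $f(s\cdot x)=sf(x)$. This action contracts $\mathcal{R}\git G$ to the image of the origin, since the orbit closure of $(0,v,0)$ contains the origin. As $\mathcal{X}$ is projective over $\mathcal{R}\git G$, all limits exist in $\mathcal{X}$ and the fixed locus is projective.

Lemma \ref{lemma_constant} now gives the claims about $\Qt_\bmu$. By \eqref{eq_decomposition}, the sheaf $\mathcal{L}_\bmu^i$ is a direct summand of $\Lt_\bmu^i$, so $\varpi^*\mathcal{L}_\bmu^i$ is constant too.
\end{proof}

\begin{definition}\label{def_action}
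By Proposition \ref{prop_constant}, the sheaves $\mathcal{L}_\bmu^i$ and $\Lt_\bmu^i$ are local systems whose monodromy factors through the group $\Sym_n$ of the cover $\varpi$. The resulting action on $IH_c^i(\Q_{\bmu,a})$ and $H_c^i(\Qt_{\bmu,a})$ is the \emph{monodromic action}. In other words, a permutation acts by parallel transport between two orderings of the roots of $a$. Up to isomorphism, these representations do not depend on $a\in\creg$.
\end{definition}

\begin{remark}[Comparison with the action of \cite{Bal}]
For $k=2$, the action is introduced in \cite[Sections 6.3, 6.4 and 7.2]{Bal} through a larger family, in which $X_1,X_2,X_3$ carry complete flags and all eigenvalues vary. Its cohomology sheaves are constant and $\Sym_n^3$-equivariant. The space $IH_c^\bullet(\qobar)$ appears as a multiplicity space for the first two factors, and the third factor acts on it.

This is the representation of Definition \ref{def_action}. Indeed, an equivariant structure on a constant sheaf is determined by its restriction to a dense open set. Where $X_1,X_2,X_3$ are regular semisimple, the structure of \cite{Bal} is given by reordering eigenlines. It therefore agrees everywhere with the one obtained by base change from three copies of the Grothendieck--Springer resolution. Now restrict to the locus where $X_1$ and $X_2$ have one eigenvalue and $X_3$ is regular semisimple. There the third factor still reorders the eigenlines of $X_3$. The first two act through the Springer action on $R\pi_{1^n*}\kappa$, and their isotypic decomposition is \eqref{eq_decomposition} for the pair $(1^n,1^n)$. So the multiplicity spaces are the stalks of the $\mathcal{L}_\brho^\bullet$, with their monodromy.
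\end{remark}

\subsection{Frobenius morphism and the trace of an \texorpdfstring{$n$}{n}-cycle}

\begin{proposition}\label{prop_trace}
Let $P\in\ZZ[t^{\pm1}]$. Assume that $\sharp\Qt_{\bmu,a}(\Fq)=P(q)$ for every finite field $\Fq$ and every irreducible $a\in\mathfrak{c}(\Fq)$. Then, over $\KK$, for every $a\in\creg$ and every $n$-cycle $w$,
\[
\sum_r\tr\big(w,H_c^{2r}(\Qt_{\bmu,a})\big)\,t^r=P(t).
\]
\end{proposition}
\begin{proof}
Write $H^i:=H^0(\treg,\varpi^*\Lt_\bmu^i)$ for the representation of $\Sym_n$ in question.

First let $\KK=\Fpbar$. The family is defined over $\mathbb{F}_p$, and $\Lt_\bmu^i$ is trivialized by the cover $\treg_{\Fpbar}\to\creg_{\mathbb{F}_p}$, whose group is $\Sym_n\times\mathrm{Gal}(\Fpbar/\mathbb{F}_p)$. So the geometric Frobenius $\Fr$ acts on $H^i$ and commutes with $\Sym_n$. For $q=p^m$, choose an irreducible $a\in\mathfrak{c}(\Fq)$. Its roots are permuted cyclically by $x\mapsto x^q$, so the Frobenius element at $a$ is conjugate to $w\Fr^m$. The trace formula gives, for all $m\ge1$,
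\[
P(p^m)=\sum_i(-1)^i\tr(w\Fr^m,H^i)=\sum_{i,\theta}(-1)^i\tr(w,H^i_\theta)\,\theta^m,
\]
where $H^i_\theta$ is the generalized eigenspace of $\Fr$ for the eigenvalue $\theta$. By purity, $H^i_\theta\ne0$ implies $|\theta|=p^{i/2}$. The sequences $(\theta^m)_{m\ge1}$ are linearly independent, so we may compare their coefficients on both sides. Adding up those with $|\theta|=p^r$ shows that $\tr(w,H^{2r})$ is the coefficient of $t^r$ in $P$.

Now let $\KK=\C$. By the comparison theorem we may take $\kappa=\qlbar$. Consider the family over a dense open subset $S\subset\Spec\ZZ[1/l]$, and let $h:\treg_S\to S$ be the structure map. The sheaf $R^{2n}h_!\varpi^*\Lt_\bmu^i$ is constructible and carries an action of $\Sym_n$. By Proposition \ref{prop_constant}, its stalk over $\C$ or $\Fpbar$ is $H_c^{2n}(\treg)\otimes H^i$, and the first factor is the trivial representation of dimension one. This sheaf is lisse on a dense open subset of $S$. Hence $H^i$ is the same representation over $\C$ and over $\Fpbar$ for almost all $p$.
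\end{proof}

\section{Geometric interpretation of the structure coefficients}\label{sect_companion}

\subsection{Reduction to companion matrices}

In this subsection and the next, all vectors, matrices and flags are defined over $\Fq$. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis. A \emph{companion matrix} is a matrix $C$ such that $C\varepsilon_i=\varepsilon_{i+1}$ for all $i<n$. Define
\[
N_\bmu(q):=\sharp\Big\{(X_j,E^j)_j\in\prod_{j=1}^k\Nt_{\mu^j}(\Fq)\ \Big|\ X_1+\dots+X_k\text{ is a companion matrix}\Big\}.
\]

\begin{lemma}\label{lemma_companion}
If $a\in\mathfrak{c}(\Fq)$ is irreducible, then $\sharp\Qt_{\bmu,a}(\Fq)=N_\bmu(q)$.
\end{lemma}
\begin{proof}
A point of $\Qt_{\bmu,a}(\Fq)$ is a $G(\Fq)$-orbit of tuples $(X_j,E^j,v,\xi)$. Put $X=\sum_jX_j$, so that $M=X+v\xi$. An $X$-stable subspace containing $v$ is also $M$-stable. It is non-zero, so it is the whole space because $a$ is irreducible. Thus $v,Xv,\dots,X^{n-1}v$ is a basis. Exactly one tuple in the orbit makes it the standard basis, that is, has $v=\varepsilon_1$ and $X$ a companion matrix.

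Conversely, suppose that $v=\varepsilon_1$ and that $X$ is a companion matrix. Then the tuple is cyclic for any $\xi$, and we must show that exactly one $\xi$ gives the characteristic polynomial $a$. We have
\[
\frac{\det(z-X-v\xi)}{\det(z-X)}=1-\xi\big((z-X)^{-1}v\big)=1-\sum_{i\ge0}\xi(X^iv)\,z^{-i-1}.
\]
So the characteristic polynomial of $X+v\xi$ determines $\xi$. There are $q^n$ covectors and $q^n$ monic polynomials of degree $n$, hence each polynomial occurs once.
\end{proof}

\subsection{Sums of nilpotent matrices}

\begin{proposition}\label{prop_count}
We have $N_\bmu(q)=q^{d_\bmu/2}\,b_\bmu^{1^n}(q)$.
\end{proposition}
\begin{proof}
Let $J$ be the companion matrix with $J\varepsilon_n=0$. The map $(u,C)\mapsto uCu^{-1}$ is a bijection from $U\times\{\text{companion matrices}\}$ onto $J+\mathfrak{b}$: for $X\in J+\mathfrak{b}$, one recovers $u$ as the matrix with columns $\varepsilon_1,X\varepsilon_1,\dots,X^{n-1}\varepsilon_1$. Since $|U|=|\mathfrak{u}|=q^{n(n-1)/2}$, there are $|\mathfrak{u}|\,N_\bmu(q)$ tuples $(X_j,E^j)_j$ with $\sum_jX_j-J\in\mathfrak{b}$.

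Fix a non-trivial additive character $\psi$ of $\Fq$. As $\mathfrak{b}$ is the orthogonal of $\mathfrak{u}$,
\[
N_\bmu(q)=\frac1{|\mathfrak{u}|^2}\sum_{Y\in\mathfrak{u}}\psi(-\tr JY)\prod_{j=1}^k\Big(\sum_{E\text{ of type }\mu^j}\ \sum_{X\in\mathfrak{u}_E}\psi(\tr XY)\Big).
\]
The innermost sum is $q^{\delta_{\mu^j}}$ if $Y$ stabilizes $E$, and zero otherwise. Every $Y\in\mathfrak{u}$ is nilpotent; call $\rho(Y)$ its Jordan type. By Theorem \ref{th_flags},
\begin{equation}\label{eq_Lambda}
N_\bmu(q)=q^{d_\bmu/2}\,\Lambda(F_{\mu^1}\cdots F_{\mu^k}),
\end{equation}
where, for $F\in\mathcal{A}$,
\[
\Lambda(F):=\frac1{|\mathfrak{u}|}\sum_{Y\in\mathfrak{u}}\psi(-\tr JY)\,F(\rho(Y))\big|_{t=q}.
\]

The linear form $\Lambda$ does not depend on $k$, so we can compute it from \eqref{eq_Lambda} with $k=1$. The only nilpotent companion matrix is $J$. Since $J^{n-1}\ne0$, the only flag $E$ with $J\in\mathfrak{u}_E$ is the complete flag $E_i=\ker J^i$. Also $d_\bmu=0$ when $\bmu$ is the single partition $1^n$. Therefore $\Lambda(F_{1^n})=1$, and $\Lambda(F_\lambda)=0$ for $\lambda\ne1^n$. Applying $\Lambda$ to \eqref{eq_b} gives $\Lambda(F_{\mu^1}\cdots F_{\mu^k})=b_\bmu^{1^n}(q)$.
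\end{proof}

\subsection{The coefficients as traces on intersection cohomology}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $a=a_{\boldsymbol{\mathcal{O}}}$. Proposition \ref{prop_identification} identifies $\qobar$ with $\Q_{\bmu,a}$, and Definition \ref{def_action} provides the action. For $\brho\in\Part_n^k$ put
\[
T_\brho(t):=t^{-d_\brho/2}\sum_r\tr\big(w,IH_c^{2r}(\Q_{\brho,a})\big)\,t^r .
\]
Let $\boldsymbol{\nu}\in\Part_n^k$. By Lemma \ref{lemma_companion} and Proposition \ref{prop_count}, we can apply Proposition \ref{prop_trace} to $\boldsymbol{\nu}$ with $P=t^{d_{\boldsymbol{\nu}}/2}b_{\boldsymbol{\nu}}^{1^n}$. Together with \eqref{eq_decomposition} and \eqref{eq_bc}, this gives
\[
\sum_\brho K_{\brho,\boldsymbol{\nu}}\,T_\brho(t)
=t^{-d_{\boldsymbol{\nu}}/2}\sum_r\tr\big(w,H_c^{2r}(\Qt_{\boldsymbol{\nu},a})\big)\,t^r
=b_{\boldsymbol{\nu}}^{1^n}(t)
=\sum_\brho K_{\brho,\boldsymbol{\nu}}\,c_\brho^{1^n}(0,t).
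\]
The matrix $(K_{\brho,\boldsymbol{\nu}})$ is unitriangular, so $T_\bmu(t)=c_\bmu^{1^n}(0,t)$. Since $d_\bmu=d_{\boldsymbol{\mathcal{O}}}$, this is the required formula.
\end{proof}

\end{document}
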